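\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle#1\rangle}
\newcommand{\perio}{\mathrm{per}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\proof}{\par\textbf{Proof.\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The $1$-vertex transfer matrix and two-sided bounds for channel capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedland, Lundow and Markstr\"om showed that the capacity of a symmetric
isotropic two-dimensional constraint is the limit of the logarithms of the
spectral radii of its $1$-vertex transfer matrices of odd width. For the
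$(0,1)$ run length limited channel their computations suggested that even
widths give lower bounds and odd widths give upper bounds. We prove this for
every width, with strict inequalities, for all hard core constraints. The
periodic transfer matrices of odd width are also shown to give lower bounds.

For the run length limited channel we determine the exact rate of convergence.
The ratio of two consecutive errors tends to a number in $(-1,0)$, so both
sequences of bounds are eventually monotone.

For general symmetric isotropic constraints, the upper bound is valid for the
widths $1$ and $3$ and for no other width.
\\[\baselineskip]
Mathematics Subject Classification: 05A16, 05C69, 37B40, 82B20
\\[\baselineskip]
Keywords and phrases: Channel capacity, transfer matrices, hard squares, graph
covers.
\end{abstract}

\section{Introduction}

A constrained code for a storage surface prescribes which symbols may be
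written next to each other on a square grid. Its capacity is known in closed
form only in a few cases. The best known unsolved case is the $(0,1)$ run
length limited channel, or hard square gas, where no two $1$'s may be adjacent.
Most rigorous bounds for it rest on the transfer matrix inequalities in
\cite{CW}. Chan and Rechnitzer \cite{CR} have certified $19$ digits by using
corner transfer matrices, and exponentially convergent approximations are given
in \cite{GK,Pa}.

Friedland, Lundow and Markstr\"om \cite{FLM} replaced the usual transfer matrix
by a very sparse one, which extends a configuration by a single vertex. Its
largest eigenvalue is cheap to compute and very close to the exponentiated
capacity, but their convergence theorem gives no error bound of comparable
quality. For hard squares they observed that the eigenvalues approach the limit
monotonically from alternate sides, and they obtained a heuristic enclosure by
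assuming that this pattern persists.

In this paper we prove that the enclosure is valid at every width, find the
exact exponential rate at which it shrinks, and show that it does not extend to
arbitrary constraints.

\subsection{Mathematical preliminaries}

Write $\an{n}=\{1,\ldots,n\}$. Let $\Delta$ be a finite undirected graph
without isolated vertices, in which loops are permitted. A
\emph{$\Delta$-colouring} of a graph $G$ is a homomorphism from $G$ to
$\Delta$. The \emph{capacity}, or entropy, $h_2(\Delta)$ is the limit of
$n^{-2}$ times the logarithm of the number of $\Delta$-colourings of the grid
$\an{n}\times\an{n}$.

The standard transfer matrix $T_{n,2}$ is indexed by the colourings of the path
$\an{n}$. Its $(\phi,\psi)$ entry is $1$ if $\phi(i)$ is adjacent to $\psi(i)$
for all $i$, and $0$ otherwise. Using the $n$-cycle in place of the path gives
$T_{n,2,\perio}$. Both matrices are symmetric.

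The \emph{$1$-vertex transfer matrix} $S_{n,2}$ is the $(0,1)$ matrix with the
same index set as $T_{n,2}$ whose $(\phi,\psi)$ entry is $1$ when
$\psi(i)=\phi(i+1)$ for $i<n$ and $\psi(n)$ is adjacent to $\phi(1)$. Thus
$\1^{\top}S_{n,2}^m\1$ counts the colourings of the graph on $\an{n+m}$ in
which $i$ and $j$ are joined when $|i-j|\in\{1,n\}$. Let $\rho$ denote the
spectral radius. The main theorem of \cite{FLM} says that, for $n\ge2$,
\[
 \frac{\log\rho(T_{n-1,2,\perio})}{n}\le\log\rho(S_{n,2})\le
 \frac{\min\big(\log\rho(T_{n,2}),\log\rho(T_{n+1,2,\perio})\big)}{n},
\]
and that $\log\rho(S_{2l+1,2})\to h_2(\Delta)$.

For $p,q\in\N$ the \emph{hard core constraint} $\Phi_{p,q}$ has $p$ occupied
and $q$ empty colours. Two colours, equal or not, are adjacent unless both are
occupied. The run length limited channel is $\Phi=\Phi_{1,1}$. For it the two
bounds above are at a distance of order $1/n$.

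Our main result is that for $\Delta=\Phi_{p,q}$ and every $l\ge1$
\begin{equation}\label{alt}
 \rho(S_{2l,2})<e^{h_2(\Delta)}<\rho(S_{2l-1,2}),
\end{equation}
\begin{equation}\label{oddper}
 \rho(T_{2l+1,2,\perio})^{1/(2l+1)}<e^{h_2(\Delta)}.
\end{equation}
For $\Phi$ these are the two bounds which are left conditional in
\cite[\S3]{FLM}. The upper bound in (\ref{alt}), without strictness, follows
readily from known inequalities for covers of bipartite graphs \cite{Ru,Cs}.
The lower bounds need a new inequality for cyclic covers. Its first case, that
of double covers, is due to Zhao \cite{Zh}.

Next we show that if $p/q<27/16$, in particular for $\Phi$, then
\begin{equation}\label{ratio}
 \lim_{n\to\infty}
 \frac{\log\rho(S_{n+1,2})-h_2(\Delta)}{\log\rho(S_{n,2})-h_2(\Delta)}=-r,
 \qquad 0<r<1.
\end{equation}
Here $r$ is the limit, along even $M$, of the ratio of the second largest to
the largest modulus of an eigenvalue of $T_{M,2,\perio}$. An exponential upper
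bound on the error is a standard consequence of a theorem of Weitz \cite{We}.
Formula (\ref{ratio}) gives the true rate. It also proves the monotonicity
observed in \cite{FLM} for all sufficiently large widths. We have not proved
monotonicity for every width, and (\ref{alt}) does not depend on it.

Finally, one may ask whether the upper bound in (\ref{alt}) holds in the full
generality of the theorem of \cite{FLM}. We show that
\begin{equation}\label{onethree}
 h_2(\Delta)\le\log\rho(S_{n,2})\ \textrm{ for all }\Delta
 \quad\Longleftrightarrow\quad n\in\{1,3\}.
\end{equation}

\subsection{Overview}

In \S2 we prove the inequality for cyclic covers. In \S3 we apply it to
cylinders and obtain (\ref{alt}) and (\ref{oddper}). In \S4 we express the
error as a sum over clusters which wind around a cylinder and deduce
(\ref{ratio}). In \S5 we prove (\ref{onethree}), and construct constraints for
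which both inequalities in (\ref{alt}) are reversed.

\section{Independent sets in cyclic covers}

Let $G$ be a finite loopless graph on the vertex set $V$, possibly with
parallel edges. Fix $\lambda>0$ and put $Z(G)=\sum_I\lambda^{\#I}$, where $I$
runs over the independent sets of $G$. Independent sets are identified with
their indicator functions, and a \emph{random} independent set equals $I$ with
probability $\lambda^{\#I}/Z(G)$. Deleting a vertex divides $Z(G)$ by a number
between $1$ and $1+\lambda$.

Let $\omega$ be an integer function on the oriented edges of $G$ which changes
sign when an edge is reversed. The \emph{winding number} of a closed walk is
the sum of $\omega$ along it. The cyclic cover $G^{(N)}$ has the vertex set
$V\times(\Z/N)$, and $(u,a)$ is joined to $(v,a+\omega(e))$ for each edge $e$
from $u$ to $v$. We write $NG$ for the cover consisting of $N$ disjoint copies
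of $G$. The \emph{profile} of an independent set of a cover is the function on
$V$ which counts the occupied vertices in each fibre.

\begin{theo}\label{cover}
Assume that every cycle of $G$ with nonzero winding number has odd length and
winding number $\pm1$. Then for every $N\ge1$ there is an injection
$(X,Y)\mapsto X'$, from pairs of independent sets of $G^{(N)}$ and $G$ to
independent sets of $G^{(N+1)}$, such that the profile of $X'$ is the sum of
the profiles of $X$ and $Y$. Hence
\[
 Z(G)Z(G^{(N)})\le Z(G^{(N+1)}),\qquad Z(G)^N\le Z(G^{(N)}).
\]
\end{theo}

\proof We regard $X$ and $X'$ as functions on $V\times\Z$, with periods $N$ and
$N+1$ in the second variable, which we call the \emph{level}. We will insert
$Y(u)$ into the fibre over $u$ at a level $g(u)$, chosen so that the function
$g$ can be read off from $X'$.

Whenever we consider a single edge $e$ from $u$ to $v$, we renumber the levels
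over $v$ by subtracting $\omega(e)$, and do the same with the value at $v$ of
any function which prescribes levels. The lifts of $e$ then join $(u,a)$ to
$(v,a)$. Call the level $a$ of $e$
\begin{align*}
 &\textrm{\emph{safe for $(X,Y)$}}&&\textrm{if }\ X(u,a)Y(v)=Y(u)X(v,a)=0,\\
 &\textrm{\emph{safe for $X'$}}&&\textrm{if }\
   X'(u,a)X'(v,a+1)=X'(u,a+1)X'(v,a)=0.
\end{align*}
A function $g:V\to\Z$ is \emph{valid}, for $(X,Y)$ or for $X'$, if on every
edge either $g(u)=g(v)$, or $\{g(u),g(v)\}=\{a,a+1\}$ with $a$ safe.

In either sense, the minimum of two valid functions is valid. Indeed, on a
given edge the minimum coincides with one of the two functions unless their
values are $(a,a+1)$ and $(a+1,a)$, and then it is $(a,a)$. So if there is a
nonnegative valid function, there is a least one.

\emph{Existence of a valid function.}
Put $z(e)=1$ if $Y$ vanishes at both ends of $e$, and $z(e)=0$ otherwise. Every
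odd cycle has an edge with $z(e)=1$. By the hypothesis, the sum of $\omega+z$
is therefore nonnegative along every oriented cycle, and hence along every
closed walk. Let $f(v)$ be the minimum of this sum over all walks ending at
$v$, plus a constant which makes $f\ge0$. Then $|f(v)-f(u)-\omega(e)|\le z(e)$.
After renumbering, this gives
\begin{equation}\label{pot}
 \begin{array}{l}
 |f(u)-f(v)|\le1,\textrm{ and}\\
 \textrm{if $f(u)\ne f(v)$, then every level of $e$ is safe for $(X,Y)$.}
 \end{array}
\end{equation}
In particular $f$ is valid for $(X,Y)$.

\emph{The map.}
Let $g$ be the least nonnegative function valid for $(X,Y)$. Define $X'$, of
period $N+1$, by
\[
 X'(u,g(u))=Y(u),\qquad X'(u,g(u)-j)=X(u,g(u)-j),\quad j=1,\ldots,N.
\]
It has the required profile. If $g(u)=g(v)$, clearly no lift of $e$ has both
ends occupied. If $g(u)=a$ and $g(v)=a+1$, then $X'$ agrees with $X$ over $u$
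and $v$ at the levels $a-N+1,\ldots,a-1$, while
\[
 \begin{array}{ll}
 X'(u,a)=Y(u),& X'(v,a)=X(v,a),\\
 X'(u,a+1)=X(u,a),\quad& X'(v,a+1)=Y(v).
 \end{array}
\]
As $a$ is safe for $(X,Y)$, again no lift of $e$ has both ends occupied. As $X$
and $Y$ are independent sets, $a$ is safe for $X'$. So $X'$ is an independent
set and $g$ is valid for it.

\emph{Injectivity.}
The pair $(X',g)$ determines $(X,Y)$. It suffices to show that $g$ equals the
least nonnegative function $g'$ valid for $X'$. We know that $g'\le g$. Suppose
that $A=\{u:g'(u)<g(u)\}$ is nonempty, and let $A^*$ be the set of points where
the restriction of $g-f$ to $A$ is maximal. We claim that $g-\1_{A^*}$ is valid
for $(X,Y)$. Since $g-\1_{A^*}\ge g'\ge0$, this contradicts the choice of $g$.

Only edges with an end $u\in A^*$ need to be checked. Let $v$ be the other end,
and write $g(u)=a+1$.
\begin{enumerate}
\item Let $v\in A^*$. Then $g(v)-g(u)=f(v)-f(u)$, and this difference is
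unchanged by the lowering. So (\ref{pot}) applies.

\item Let $v\in A\setminus A^*$. Then $g(v)-g(u)<f(v)-f(u)\le1$, so $g(v)$ is
$a$ or $a+1$. In the first case the new values are equal. In the second case
$f(v)\ne f(u)$, so $a$ is safe for $(X,Y)$ by (\ref{pot}).

\item Let $v\notin A$. Then $g(v)=g'(v)\le g'(u)+1\le a+1$, so again only
$g(v)=a+1$ needs attention. In that case $g'(u)=a$ and $g'(v)=a+1$, so $a$ is
safe for $X'$. Over both $u$ and $v$, the function $X'$ agrees with $X$ at level
$a$ and with $Y$ at level $a+1$. Hence $a$ is safe for $(X,Y)$.
\end{enumerate}
This proves the claim and the theorem. \qed

We also need an exact comparison of double covers. The argument is that of
\cite{Zh} and \cite[Theorem 2.1]{Cs}. Let $\hat G$ be the bipartite double
cover of $G$, in which $(u,0)$ is joined to $(v,1)$ for each oriented edge from
$u$ to $v$. For an independent set of a double cover, let $D\subseteq V$ be the
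set where its profile equals $1$.

\begin{lemma}\label{double}
Let $\pi$ be an integer such that the length of every closed walk in $G$ is
congruent modulo $2$ to $\pi$ times its winding number. Then $\hat G\cong2G$ if
$\pi$ is even, and $\hat G\cong G^{(2)}$ if $\pi$ is odd. The other of these
two covers has at most as many independent sets of each profile as $\hat G$.
Moreover, for a random independent set of $\hat G$,
\[
 \log\frac{Z(G)^2}{Z(G^{(2)})}=
 (-1)^{\pi+1}\log\Pr(D\textrm{ contains no cycle of odd winding number}).
\]
\end{lemma}

\proof A double cover is determined by the closed walks which lift to closed
walks. This gives the first statement.

Now fix a profile. We may assume that it vanishes on the neighbours of each
vertex where it equals $2$, since otherwise it occurs in no double cover. An
independent set with this profile is then a choice of one point in each fibre
over $D$ such that chosen points are joined only to unchosen points. Such a
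choice is the same as an isomorphism with the cover $\hat G$ over $D$. So $2G$
and $G^{(2)}$ have equally many such sets if they are isomorphic over $D$, that
is, if $D$ contains no cycle of odd winding number. Otherwise only $\hat G$ has
any. \qed

\section{The two-dimensional hard core channel}

For $n\ge1$, $b\ge0$ and $n+b\ge2$, let $\Lambda_{n,b}$ be the quotient of the
grid $\Z^2$ by the translation $(n,-b)$. It consists of the strip
$\an{n}\times\Z$ together with an edge from $(n,y)$ to $(1,y+b)$ for each $y$.
Put $\omega=1$ on these oriented edges and $\omega=0$ on the edges of the strip.

A closed walk with winding number $j$ lifts to a walk in $\Z^2$ with
displacement $j(n,-b)$, so its length is congruent to $j(n+b)$ modulo $2$. A
cycle is a simple closed curve on a cylinder, so it has $|j|\le1$. Thus
Lemma~\ref{double} applies to finite subgraphs of $\Lambda_{n,b}$ with
$\pi=n+b$, and Theorem~\ref{cover} applies when $n+b$ is odd.

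Let $\Lambda_{n,b}^m$ be the subgraph induced on $\an{n}\times\an{m}$. By
subadditivity the limit
\[
 \eta(n,b)=\lim_{m\to\infty}\frac{\log Z(\Lambda^m_{n,b})}{nm}
\]
exists. Let $\eta_\infty$ be the corresponding limit for large rectangles in
$\Z^2$, and put $\eps(n,b)=\eta(n,b)-\eta_\infty$. Deleting one column shows
that $\eps(n,b)\to0$ as $n\to\infty$, uniformly in $b$.

For $G=\Lambda_{n,b}^m$ the cover $G^{(N)}$ is an induced subgraph of
$\Lambda_{Nn,Nb}$. It differs from $\Lambda^m_{Nn,Nb}$ in a number of vertices
which is bounded independently of $m$. Hence
\begin{equation}\label{covlim}
 \lim_{m\to\infty}\frac{\log Z(G^{(N)})}{Nnm}=\eta(Nn,Nb).
\end{equation}

If $\lambda=p/q$, a graph $G$ has $q^{\#V}Z(G)$ colourings by
$\Delta=\Phi_{p,q}$. Numbering the vertices of $\Lambda^m_{n,1}$ row by row, we
get
\begin{equation}\label{dict}
 \begin{split}
 \eps(n,1)&=\log\rho(S_{n,2})-h_2(\Delta),\\
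 \eps(n,0)&=n^{-1}\log\rho(T_{n,2,\perio})-h_2(\Delta).
 \end{split}
\end{equation}

\begin{theo}\label{main}
For every $\lambda>0$, $b\in\{0,1\}$ and $n\ge2-b$,
\[
 (-1)^{n+b}\eps(n,b)>0.
\]
In particular (\ref{alt}) and (\ref{oddper}) hold for every $\Phi_{p,q}$ and
every $l\ge1$.
\end{theo}

\proof First let $b\ge0$ be arbitrary. If $n+b$ is odd, Theorem~\ref{cover} and
(\ref{covlim}) give $\eps(n,b)\le\eps(Nn,Nb)$ for all $N$, so $\eps(n,b)\le0$.
If $n+b$ is even, Lemma~\ref{double} gives
$\eps(n,b)\ge\eps(2n,2b)\ge\eps(4n,4b)\ge\cdots$, so $\eps(n,b)\ge0$.

For strictness let $b\in\{0,1\}$, $\ell=n+b$ and $G=\Lambda^m_{n,b}$. Put
\[
 (H_-,H_+)=\left\{\begin{array}{ll}
 (3G,G^{(3)})&\textrm{if $\ell$ is odd},\\
 (G^{(2)},2G)&\textrm{if $\ell$ is even}.\end{array}\right.
\]
By \S2, $H_+$ has at least as many independent sets of each profile as $H_-$.

The set $P=(\an{n}\times\{1\})\cup\{(1,1+b)\}$ induces a cycle of length $\ell$
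and winding number $\pm1$. A cycle of length $\ell$ has $Z=x^\ell+y^\ell$,
where $x+y=1$ and $xy=-\lambda$. Let $Z_\pm$ be the value of $Z$ for the part
of $H_\pm$ over $P$. Then $Z_+-Z_-$ equals $3\lambda^\ell(x^\ell+y^\ell)$ for
odd $\ell$ and $2\lambda^\ell$ for even $\ell$. So $Z_+>Z_-$.

Choose $\lfloor m/3\rfloor$ disjoint and pairwise nonadjacent translates $P_i$
of $P$ in $G$. Group the independent sets of $H_\pm$ by their profile outside
$\bigcup P_i$. Let $J$ be the number of $i$ for which this profile vanishes on
all outside neighbours of $P_i$. The weight of a group is $Z_\pm^J$ times a
factor which is at least as large for $H_+$ as for $H_-$. Taking expectations
for a random independent set of $H_-$, Jensen's inequality gives
\[
 Z(H_+)/Z(H_-)\ge\E\,(Z_+/Z_-)^J\ge(Z_+/Z_-)^{\E J}.
\]
At most $6\ell$ vertices lie over the outside neighbours of $P_i$, so
$\E J\ge\lfloor m/3\rfloor(1+\lambda)^{-6\ell}$. Let $m\to\infty$. We obtain
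$\eps(n,b)<\eps(3n,3b)\le0$ for odd $\ell$, and $\eps(n,b)>\eps(2n,2b)\ge0$ for
even $\ell$. \qed

For example, the values of $\rho(S_{40,2})$ and $\rho(S_{39,2})$ computed in
\cite{FLM} now give
\[
 1.50304808247533192<e^{h_2(\Phi)}<1.50304808247533301
\]
with no assumption about larger widths. This interval is about seven times
shorter than the one obtained there from the standard and periodic matrices,
although it is longer than the one in \cite{CR}.

\section{The rate of convergence}

\begin{theo}\label{rate}
Let $\Delta=\Phi_{p,q}$ with $\lambda=p/q<27/16$. Let $r_M$ be the ratio of the
second largest to the largest modulus of an eigenvalue of $T_{M,2,\perio}$.
Then $r_M$ converges along even $M$ to some $r\in(0,1)$, and
\[
 \lim_{n\to\infty}\frac{\eps(n+1,b)}{\eps(n,b)}=-r,\qquad b=0,1.
\]
In particular (\ref{ratio}) holds. For all sufficiently large $l$ the sequences
$\rho(S_{2l,2})$ and $\rho(T_{2l+1,2,\perio})^{1/(2l+1)}$ are strictly
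increasing, and $\rho(S_{2l-1,2})$ is strictly decreasing.
\end{theo}

The proof occupies this section. It combines clusters of disagreement, as in
\cite{BS}, with the method of Kesten's ratio limit theorem \cite{Ke}, which was
extended to lattice clusters in \cite{Ma}. Throughout, $n$ is large, and $K$
and $c$ are positive constants which depend only on $\lambda$ and may change
from line to line.

\subsection{Spatial mixing}

We use the following theorem of Weitz \cite{We}. Let $\lambda<27/16$ and let
$u$ be a vertex of a finite graph with degrees at most $4$. Take two feasible
assignments of states to the same set of vertices, which agree within distance
$R$ of $u$. Then the two conditional probabilities that $u$ is empty differ by
at most $Ke^{-cR}$. In particular, the ball of radius $R$ around $u$ determines
the probability that $u$ is empty up to $Ke^{-cR}$.

Given $A\subseteq V$, order $A$ by independent uniform labels. For $u\in A$ let
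$\psi(G,A,u)$ be the expectation over the labels of
\[
 -\log\Pr(u\textrm{ is empty}\mid\textrm{all earlier vertices of $A$ are empty}).
\]
Then $0\le\psi\le\log(1+\lambda)$ and
\begin{equation}\label{psi}
 -\log\Pr(A\textrm{ is empty})=\sum_{u\in A}\psi(G,A,u).
\end{equation}
Furthermore $\psi$ is \emph{local}: it is determined up to $Ke^{-cR}$ by the
ball of radius $R$ around $u$, with the vertices of $A$ marked. For infinite
graphs we define $\psi$ as the limit over balls.

For even $M$ let $\Theta_{n,b,M}$ be the torus obtained from $\Lambda_{n,b}$ by
reducing the second coordinate modulo $M$. Lemma~\ref{double} applies to it
with $\pi=n+b$, and its cyclic double cover is $\Theta_{2n,2b,M}$. For $A=V$
the left side of (\ref{psi}) is $\log Z(G)$. So $\eta(n,b)$ and $\eta_\infty$
are the values of $\psi$ on $\Lambda_{n,b}$ and $\Z^2$ with all vertices
marked. For $b\le2$ and $M\ge n$, locality gives
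\begin{equation}\label{torus}
 \log Z(\Theta_{n,b,M})=nM\eta(n,b)+O(e^{-cM}),\qquad |\eps(n,0)|\le Ke^{-cn}.
\end{equation}

\begin{lemma}\label{tail}
Let $G$ be an induced subgraph of $\Theta_{n,b,M}$. For a random independent
set of $\hat G$, a given vertex lies in a component of $D$ of size at least $s$
with probability at most $Ke^{-cs}$.
\end{lemma}

\proof Let $X$ be the random set and $\chi_u=X(u,0)-X(u,1)$. Given $D$, the
function $\chi$ vanishes outside $D$ and is an independent uniform sign on each
component. So $\E\chi_u=0$, and $u,v$ lie in one component with probability
$\E\chi_u\chi_v$. By Weitz's theorem this is at most $Ke^{-cR}$ if $u,v$ are at
distance $R$.

Let $F_u$ be the event that $u$ is joined within $D$ to a vertex at distance
$R$. Balls of radius $R$ have $O(R^2)$ vertices, so $\Pr(F_u)\le KR^2e^{-cR}$.
The event $F_u$ depends only on the fibres over the ball of radius $R$.
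Exposing their vertices one at a time shows that a bound of the same form holds
given any states of the fibres at distance more than $2R$. Hence for $j$
vertices at mutual distances more than $3R$, all the events $F_u$ occur with
probability at most $(KR^2e^{-cR})^j$.

Suppose that the component of $u$ has at least $s$ vertices, where $s$ exceeds
the size of any ball of radius $R$. Then $F_v$ occurs for all its vertices $v$.
Take a maximal subset of the component which contains $u$ and has mutual
distances more than $3R$. It has at least $j=\lceil s/(KR^2)\rceil$ points and
is connected by jumps of length at most $6R+1$. So it has a $j$-point subset
which contains $u$ and is connected by such jumps. There are at most
$(KR^2)^{2j}$ candidates for this subset. For a large fixed $R$ the union bound
gives probability at most $e^{-j}$. \qed

\subsection{Winding clusters}

From now on $b\in\{0,1\}$. For a vertex set $C$ of $G$ let $C^\sharp$ be the
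set of vertices of $\hat G$ which lie over $C$ or over a neighbour of $C$. If
$C$ is connected, then
\begin{equation}\label{comp}
 \Pr(C\textrm{ is a component of }D)
 =2\lambda^{\#C}\Pr(C^\sharp\textrm{ is empty}).
\end{equation}
Given that $C$ is a component, the configuration outside $C^\sharp$ is a random
independent set of $\hat G-C^\sharp$.

A \emph{ring} is a finite connected vertex set of $\Lambda_{n,b}$ which
contains a cycle of nonzero winding number. It meets every column. Let
$\cR_{n,b}$ be the set of rings modulo vertical translation, and define
\[
 w(C)=\lambda^{\#C}\exp\Big(-\sum_{u\in C^\sharp}
 \psi(\hat\Lambda_{n,b},C^\sharp,u)\Big),\qquad
 U_{n,b}=\sum_{C\in\cR_{n,b}}w(C).
\]
Apply (\ref{comp}) and Lemma~\ref{tail} to $\Theta_{n,b,M}$ and let
$M\to\infty$. This gives the first of the estimates
\begin{equation}\label{Ubounds}
 \sum_{C\in\cR_{n,b},\ \#C\ge s}w(C)\le Kne^{-cs},\qquad U_{n,b}\ge e^{-Kn}.
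\end{equation}
The second follows by considering a ring with $n+b$ vertices.

\begin{lemma}\label{rings}
As $n\to\infty$,
$\;n\big(\eps(n,b)-\eps(2n,2b)\big)\sim(-1)^{n+b}U_{n,b}$.
\end{lemma}

\proof Let $G=\Theta_{n,b,M}$ with $M=2n^3$. Let $J$ count the components of
$D$ which contain a cycle of odd winding number. Each has at least $n$
vertices, so $\E J\le KnMe^{-cn}=o(1)$ by Lemma~\ref{tail}. Given one such
component, the same bound holds for the expected number of others. So
$\E J(J-1)=o(\E J)$, and therefore $-\log\Pr(J=0)\sim\E J$.

Sets with more than $n^2$ vertices contribute $O(e^{-cn^2})$ to $\E J$ and to
$U_{n,b}$, which is negligible by (\ref{Ubounds}). The remaining possible
components are exactly the images of the rings with at most $n^2$ vertices,
each in $M$ translates. By (\ref{comp}), (\ref{psi}) and locality, each occurs
with probability $2w(C)(1+O(e^{-cM}))$. Thus $\E J\sim2MU_{n,b}$. Now use
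Lemma~\ref{double} and (\ref{torus}). \qed

\begin{lemma}\label{even}
There is $r\in(0,1)$ such that, along even $n$ and $M$,
\[
 \eps(n,0)=r^{n+o(n)},\qquad U_{n+2,0}/U_{n,0}\to r^2,\qquad r_M\to r.
\]
Moreover $0\le\eps(2n,2b)\le\eps(2n,0)$ for all $n$.
\end{lemma}

\proof Let $T=T_{M,2,\perio}$ and let $\sigma$ be the permutation matrix of the
rotation of the $M$-cycle. Transferring column by column gives
$\tr(T^n\sigma^b)=q^{nM}Z(\Theta_{n,b,M})$. Since $T^{2n}$ is positive
semidefinite, $\tr(T^{2n}\sigma^{2b})\le\tr T^{2n}$. Together with the first
paragraph of the proof of Theorem~\ref{main}, this proves the last statement.

For even $n$ put $a_n=n\eps(n,0)$. By Lemma~\ref{rings}, (\ref{Ubounds}) and
(\ref{torus}), we have $e^{-Kn}\le a_n\le Ke^{-cn}$. Let
$t_M(n)=\tr T^n/\rho(T)^n-1$. This is the sum of the $n$-th powers of the
eigenvalues of $T/\rho(T)$, with the Perron eigenvalue omitted. For
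$n^2\le M\le n^4$, (\ref{dict}) and (\ref{torus}) give
\[
 t_M(n)=\exp\big(Ma_n+O(e^{-cM})\big)-1=Ma_n\big(1+O(e^{-cn})\big).
\]
The Cauchy--Schwarz inequality gives $t_M(n)^2\le t_M(n-2)t_M(n+2)$. Taking
$M=n^3$ we obtain
\[
 a_{n+2}/a_n\ge(1-Ke^{-cn})\,a_n/a_{n-2}.
\]
The errors are summable, so $a_{n+2}/a_n$ has a limit in $(0,\infty]$. It is
less than $1$ because $a_n\le Ke^{-cn}$. Call it $r^2$. Then $a_n=r^{n+o(n)}$,
and $U_{n,0}\sim a_n$ by Lemma~\ref{rings}. Finally,
\[
 t_M(n+2)/t_M(n)\le r_M^2\le t_M(n)^{2/n},
\]
and choosing an even $n$ near $M^{1/3}$ shows that $r_M\to r$. \qed

\subsection{The ratio limit}

Let $C\in\cR_{n,b}$ have the columns $C_1,\ldots,C_n\subset\Z$, and let
$\delta=2b-1$. For $i\in\an{n}$ define rings $C^i\in\cR_{n+1,b}$ and
$\tilde C^i\in\cR_{n+1,1-b}$ by their columns:
\begin{align*}
 C^i&=(C_1,\ldots,C_i,\ C_i,\ C_{i+1},\ldots,C_n),\\
 \tilde C^i&=(C_1,\ldots,C_i,\ C_i\cup(C_i+\delta),\
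   C_{i+1}+\delta,\ldots,C_n+\delta).
\end{align*}
For $i\ne j$ let $C^{ij}$ be obtained by repeating both column $i$ and column
$j$. Let $d$ be the cyclic distance between columns.

An insertion at $i$ does not change the marked ball of radius $d(i,l)-3$ around
a vertex in column $l$. So by locality
\begin{equation}\label{first}
 \Big|\log\frac{w(C^i)}{w(C)}\Big|+\Big|\log\frac{w(\tilde C^i)}{w(C)}\Big|
 \le K\sum_{l=1}^n\#C_l\,e^{-c\,d(i,l)},
\end{equation}
\begin{equation}\label{second}
 \Big|\log\frac{w(C^{ij})\,w(C)}{w(C^i)\,w(C^j)}\Big|
 \le K\,\#C\,e^{-c\,d(i,j)}.
\end{equation}
To see (\ref{second}), consider the terms $\psi$ in the columns nearer to $i$
than to $j$. They cancel, up to $Ke^{-c\,d(i,j)}$ each, between $C^{ij}$ and
$C^i$ and between $C^j$ and $C$. The other columns are treated symmetrically,
and the powers of $\lambda$ cancel exactly.

By (\ref{Ubounds}) there is a constant $L$ such that the rings with $\#C>Ln$
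have total weight $o(U_{n,b})$. Call the other rings \emph{small}. The right
sides of (\ref{first}) sum over $i$ to at most $K\#C$. So for a small ring
\begin{equation}\label{half}
 w(C^i),\,w(\tilde C^i)\ge c\,w(C)\quad\textrm{for at least $n/2$ values of }i.
\end{equation}
Since $C$ is determined by $i$ and the new ring, it follows that
$U_{n+1,b'}\ge c\,U_{n,b}$ for all $b,b'\in\{0,1\}$. Hence
$c\,U_{n_-,0}\le U_{n,b}\le KU_{n_+,0}$, where $n_-<n<n_+$ are the nearest even
integers. Lemma~\ref{even} now gives
\begin{equation}\label{coarse}
 U_{n,b}=r^{n+o(n)},\qquad
 c\,r^j\le\frac{U_{n+j,b}}{U_{n,b}}\le Kr^j\quad\textrm{for }n\ge n_1(j),
\end{equation}
where $c$ and $K$ do not depend on $j\ge1$.

\medskip
\textbf{Proof of Theorem \ref{rate}.}
By Lemma~\ref{even}, $0\le\eps(2n,2b)\le r^{2n+o(n)}$. So Lemma~\ref{rings} and
(\ref{coarse}) yield
\[
 n\,\eps(n,b)\sim(-1)^{n+b}U_{n,b}.
\]
Fix $b$ and drop it from the notation. It remains to show that
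$U_{n+1}/U_n\to r$.

Put $\nu(C,i)=\min(w(C),w(C^i))$, and for $C\in\cR_n$ define
\[
 B^+(C)=\sum_{i=1}^n\frac{\nu(C,i)}{w(C)},\qquad
 B^-(C)=\sum_{(A,i):\,A^i=C}\frac{\nu(A,i)}{w(C)}.
\]
All terms lie in $[0,1]$. The terms of $B^-(C)$ correspond to the indices $i<n$
with $C_i=C_{i+1}$. By (\ref{half}), $B^+(C)\ge cn$ for small $C$.

If $C$ or $C^i$ is small, then
\begin{equation}\label{lip}
 |B^\pm(C^i)-B^\pm(C)|\le K\log n.
\end{equation}
Indeed, apart from $O(\log n)$ terms belonging to columns near $i$, the terms
for $C$ and $C^i$ correspond to each other and differ by at most $1/n$. This
follows from (\ref{second}), because $\min(1,e^x)$ is $1$-Lipschitz in $x$. For
$B^+$ we apply (\ref{second}) to $C$, and for $B^-$ to $C$ with the relevant
repeated column removed.

Summing $\nu(C,i)/B^-(C^i)$ over $C\in\cR_n$ and $i$ gives at most $U_{n+1}$.
Summing $\nu(A,i)/B^+(A)$ over $A\in\cR_{n-1}$ and $i$ gives $U_{n-1}$. Hence
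by (\ref{lip})
\[
 U_{n+1}\ge\sum_C\frac{w(C)B^+(C)}{B^-(C)+K\log n},\qquad
 U_{n-1}\ge\sum_C\frac{w(C)B^-(C)}{B^+(C)+K\log n},
\]
where both sums run over the small rings in $\cR_n$. Since $U_{n+1}\le KU_n$,
the first inequality shows that the small rings with $B^-(C)\le\sqrt n$ have
total weight $O(U_n/\sqrt n)$. For the other small rings the terms $K\log n$
are negligible. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{convex}
 U_{n+1}U_{n-1}\ge(1-o(1))U_n^2.
\end{equation}

By (\ref{coarse}) the ratios $U_{n+1}/U_n$ are bounded away from $0$ and
$\infty$. Suppose that they tend to $x$ along a subsequence. For fixed $j$,
(\ref{convex}) implies that along this subsequence
\[
 \liminf U_{n+j}/U_n\ge x^j\ge\limsup U_n/U_{n-j}.
\]
So $c\,r^j\le x^j\le Kr^j$ for all $j$, and $x=r$. The statements on
monotonicity follow from the ratio limit and the signs in Theorem~\ref{main}.
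\qed

\section{The general isotropic symmetric case}

\begin{theo}\label{general}
For every $\Delta$ we have $h_2(\Delta)\le\log\rho(S_{n,2})$ for $n=1$ and
$n=3$. On the other hand, for every $n_0$ there is a graph $\Delta$ without
isolated vertices such that
\[
 (-1)^n\big(\log\rho(S_{n,2})-h_2(\Delta)\big)>0,\qquad 4\le n\le n_0.
\]
Together with (\ref{alt}), this proves (\ref{onethree}).
\end{theo}

\proof For $n=1$ it suffices to drop the vertical constraints. For $n=3$ take a
translation invariant measure of entropy $h_2(\Delta)$ on the colourings of
$\Z^2$, and average it over the four rotations. The colours $x_1,\ldots,x_4$
around a unit square then have a cyclically invariant law. The entropy of the
measure is the conditional entropy of one colour given its lexicographic past,
so $h_2(\Delta)\le H(x_4\mid x_1,x_2,x_3)$. Since $(x_1,x_2,x_3)$ and
$(x_2,x_3,x_4)$ have the same law, this conditional entropy is the entropy of a
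stationary Markov chain whose transitions are allowed by $S_{3,2}$. It is
therefore at most $\log\rho(S_{3,2})$.

For the second statement we first construct a weighted model, and then convert
it into a graph. By the \emph{pressure} of a weighted model on a finite graph
we mean the logarithm of its total weight divided by the number of vertices. In
Steps 1 and 2, $G$ is one of the tori $\Theta_{n,1,M}$, $4\le n\le n_0$, or
$\Theta_{M,0,M}$, with $M$ large. Each has as many square faces as vertices,
and the faces are its only cycles of length at most $4$.

We use the standard high temperature expansion. Attach independent random
variables to the vertices. Let $f_e$ be a function of the variables at the two
ends of the edge $e$, with $|f_e|\le A$. For an edge set $F$ put
\[
 L_F(z)=\sum_{F'\subseteq F}(-1)^{\#(F\setminus F')}
 \log\E\prod_{e\in F'}(1+zf_e).
\]
Then, for small $z$,
\begin{equation}\label{hte}
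 \log\E\prod_e(1+zf_e)=\sum_{F\textrm{ connected},\ \#F\le j}L_F(z)
 +O(\#V|z|^{j+1}),
\end{equation}
with constants depending only on $A$ and $j$. Indeed, the left side is the sum
of all $L_F$, where $L_F=O(z^{\#F})$ and $L_F=0$ for disconnected $F$. By the
convergence of the cluster expansion \cite{KP}, it is analytic and $O(\#V)$ in
a disc which depends only on $A$. So (\ref{hte}) follows from Cauchy's
estimates.

In both applications below, $\E\prod_{e\in F}f_e=0$ whenever $F$ has a vertex
of degree one. So $L_F=0$ for trees, and
$L_F=\log(1+z^{\#F}\E\prod_{e\in F}f_e)$ for cycles.

\emph{Step 1: a model with corner weights.}
Attach a sign $\chi_u$ to each vertex $u$, and a sign $\alpha_{u,e}$ to each of
its four half-edges. A \emph{corner} consists of a vertex $u$ and two edges
$e,e'$ at $u$ on a common face. Give it the weight
$\exp(\beta\alpha_{u,e}\alpha_{u,e'})$, where $\beta>0$. Under these weights
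the variables at different vertices are independent, and all signs have mean
zero. With $a=\tanh\beta$, perpendicular and opposite half-edges at a vertex
have the correlations
\[
 t=\frac{a+a^3}{1+a^4}\qquad\textrm{and}\qquad s=\frac{2a^2}{1+a^4}.
\]
In addition, give the edge $e=uv$ the weight $1+\delta f_e$, where
\[
 f_e=\chi_u\chi_v\Big(-1+\frac{\alpha_{u,e}+\alpha_{v,e}}{\sqrt t}
 +\frac{4\alpha_{u,e}\alpha_{v,e}}{t}\Big).
\]

Apply (\ref{hte}) with $j=n+1$. Consider the connected edge sets with at most
$n+1$ edges which are not trees. Up to translation they are the same in
$\Theta_{n,1,M}$ and $\Theta_{M,0,M}$, except that the former torus also has
winding cycles of length $n+1$, one for each vertex. Such a cycle turns at two
consecutive vertices and goes straight at the other $n-1$. Expanding the
product along it gives
\[
 \E\prod f_e=\tr\big((BD)^{n-1}B^2\big),\qquad
 B=\left[\begin{array}{rr}-1&1\\1&4\end{array}\right],\quad
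 D=\left[\begin{array}{cc}1&0\\0&s/t\end{array}\right].
\]
So the pressure on $\Theta_{n,1,M}$ minus that on $\Theta_{M,0,M}$ is
\[
 \delta^{n+1}\tr\big((BD)^{n-1}B^2\big)+O(\delta^{n+2}),
\]
uniformly in large $M$. As $\beta\to0$ we have $s/t\to0$, and the trace tends
to $B_{11}^{n-2}(B^3)_{11}=(-1)^n$. Fix a small $\beta>0$ and then a small
$\delta>0$. All weights are then positive. For $4\le n\le n_0$ the difference
of pressures has the sign $(-1)^n$ and is bounded away from zero.

\emph{Step 2: replacing corner weights by edge weights.}
Attach three further uniform signs $x_u,y_u,\xi_u$ to each vertex. For
$0<\gamma<1$ and $e=uv$ put
\[
 g_e=x_u(y_v+\gamma\alpha_{v,e}\xi_v)+x_v(y_u+\gamma\alpha_{u,e}\xi_u).
\]
Fix all the $\alpha_{u,e}$ and average over the new signs. Let
$\kappa_1,\ldots,\kappa_4$ be the products $\alpha_{u,e}\alpha_{u,e'}$ at the
consecutive corners of a face. In the expansion of $\prod g_e$ around the face,
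a term survives only if each vertex supplies the same variable to both of its
edges. The variable $x$ is then supplied by exactly one pair of opposite
vertices. Hence
\[
 \E\prod g_e=(1+\gamma^2\kappa_1)(1+\gamma^2\kappa_3)
 +(1+\gamma^2\kappa_2)(1+\gamma^2\kappa_4).
\]
Let $z=\gamma^4$, and take $N=\lceil\beta z^{-4}\gamma^{-2}\rceil$ independent
copies of the new signs, giving functions $g_e^{1},\ldots,g_e^{N}$. By
(\ref{hte}) with $j=4$,
\[
 \log\E\prod_e\prod_{i=1}^N(1+zg_e^i)=
 2Nz^4\#V+\beta\sum_{\textrm{corners}}\alpha_{u,e}\alpha_{u,e'}
 +O(\gamma^2\#V),
\]
uniformly in $G$ and in the half-edge signs.

Let $\Omega=\{\pm1\}^{1+3N}$ be the set of values of all the vertex signs. For
small $\gamma$, define a positive symmetric function $W$ on
$\Omega\times\Omega$ by summing $(1+\delta f_e)\prod_i(1+zg^i_e)$ over the two
half-edge signs of $e$. Consider the model with colours $\Omega$ and edge
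weight $W$. By the last display, its pressure equals the pressure in Step 1
plus a constant independent of $G$, up to $O(\gamma^2)$. So for a small fixed
$\gamma$ the differences of pressures keep their signs and stay bounded away
from zero.

Since $W$ is positive, the limiting pressures do not change if the tori are
replaced by the graphs $\Lambda^m_{n,1}$ and by square grids. Multiplying $W$
by a constant, we may assume that $0<w_0\le W\le1$.

\emph{Step 3: replacing edge weights by a graph.}
Let $\Delta$ have the vertex set $\Omega\times\an{Q}$, and call the first
coordinate of a vertex its \emph{type}. Join distinct vertices of types
$\tau,\tau'$ independently with probability $W(\tau,\tau')$. Fix a small
$\zeta>0$. By Chernoff's bound, for large $Q$ there is an outcome in which any
one or two distinct vertices, of types $\tau_i$, have
$(1\pm\zeta)Q\prod_iW(\tau_i,\tau)$ common neighbours of each type $\tau$. In
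particular this $\Delta$ has no isolated vertices.

Let $G$ be $\Lambda_{n,1}^m$ or a square grid, ordered row by row. Every vertex
has at most two earlier neighbours. Prescribe a type at each vertex of $G$, and
let $\Pi_u$ be the product of $W$ over the edges from $u$ to its earlier
neighbours. Colouring the vertices in order gives at least
$\prod_u(1-\zeta)Q\Pi_u$ colourings with these types. Here we use $W\le1$ when
two earlier neighbours have the same colour.

For an upper bound, call a vertex \emph{repeating} if it has the colour of an
earlier vertex with which it shares a neighbour. Fix the set of repeating
vertices. Each of them has at most $12$ possible colours. Any other vertex $u$
has at most $(1+\zeta)Q\Pi_u$ possible colours, with an extra factor $w_0^{-1}$
if its two earlier neighbours have the same colour. The extra factor occurs
only at neighbours of repeating vertices. Summing over the sets of repeating
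vertices, we get at most
\[
 \prod_u\big((1+\zeta)Q\Pi_u+12w_0^{-4}\big)\le\prod_u(1+2\zeta)Q\Pi_u
\]
colourings when $Q$ is large.

Now sum over the types. Up to $O(\zeta)$, the numbers
$\log\rho(S_{n,2})-\log Q$ and $h_2(\Delta)-\log Q$ equal the limiting
pressures of Step 2. A sufficiently small $\zeta$ completes the proof. \qed

\end{document}
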